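# String topology and Hochschild cochains agree as $E_2$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaintrob identified the string topology BV algebra of a closed oriented aspherical manifold with the Hochschild cohomology of its group algebra. Malm extended this to all closed oriented manifolds, using chains on the based loop space. We lift the isomorphism to chains. For every closed connected oriented manifold, with any fundamental group, Irie's geometric string topology complex is equivalent as an $E_2$-algebra to the Hochschild cochains of $C_*(\Omega M;\mathbb R)$. On homology the equivalence induces the known BV isomorphism. We also give a cellular version over every commutative ring.

## 1. Introduction

Let $M$ be a closed connected oriented smooth $d$-manifold. Put $G=\pi_1M$, $\mathbb H_*(LM)=H_{*+d}(LM)$ and $\Lambda_k=C_*(\Omega M;k)$. We write $CH^*$ for Hochschild cochains and $\kappa$ for Connes' operator.

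### Previously known results

**On homology.** Vaintrob [Va] proved that $\mathbb H_*(LM;k)\cong HH^{-*}(k[G])$ as BV algebras when $M$ is aspherical and $k$ is a field of characteristic zero. Malm [Ma] proved that $\mathbb H_*(LM;k)\cong HH^{-*}(\Lambda_k)$ as BV algebras for every $M$ and every commutative ring $k$. His isomorphism is $(JD)^{-1}$. Here $J:HH_*(\Lambda_k)\to H_*(LM)$ is the Goodwillie–Burghelea–Fiedorowicz isomorphism and $D$ is cap product with the fundamental class.

**On chains.** Irie [Ir] constructed an operad with multiplication $\mathcal O_M$ by intersecting and concatenating families of loops. Its total complex is a framed $E_2$-algebra over $\mathbb R$ whose homology is the Chas–Sullivan BV algebra. He gave an $E_2$-map from it to the Hochschild cochains of the de Rham algebra, which is a quasi-isomorphism when $M$ is simply connected. This hypothesis excludes every aspherical $M$ of positive dimension.

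For arbitrary fundamental group, the strongest chain-level comparisons I know are these:

- Rivera and Takeda [RT] identify the loop product and coproduct with algebraic operations up to chain homotopy.
- Li [Li] constructs a morphism of dg Lie algebras from chains on $LM$ to Hochschild cochains of a model of $\Lambda_{\mathbb R}$.

On the algebraic side, Brav and Rozenblyum [BR] construct a framed $E_2$-structure on $CH^*(\Lambda_k,\Lambda_k)$. To my knowledge, no $E_2$-equivalence between Irie's geometric structure and these Hochschild cochains was known for general $M$, or for general aspherical $M$.

### New results

**Theorem A.** *Let $\Lambda=\Lambda_{\mathbb R}$. There are morphisms of operads with multiplication and unit $\mathcal O_M\leftarrow\mathcal Q\to\operatorname{End}_\Lambda$ that induce quasi-isomorphisms*
$$\operatorname{Tot}\mathcal O_M\xleftarrow{\ \simeq\ }\operatorname{Tot}\mathcal Q\xrightarrow{\ \simeq\ }CH^*(\Lambda,\Lambda).$$
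*These are maps of brace algebras, and hence of $E_2$-algebras, dg algebras and shifted dg Lie algebras.*

*With the conventions of §2, the induced map $\mathbb H_*(LM;\mathbb R)\to HH^{-*}(\Lambda)$ is $(JD)^{-1}$ up to sign. It carries the BV operator $\Delta$ to $\pm D^{-1}\kappa D$. If $M$ is aspherical, then*
$$\operatorname{Tot}\mathcal O_M\simeq CH^*(\mathbb R[G],\mathbb R[G])\quad\text{as brace algebras.}$$

**Theorem B.** *For every commutative ring $k$, intersecting the simplices of a triangulation of $M$ with their dual cells defines an explicit operad with multiplication $\mathcal P_k$ (§6). There is an equivalence of brace algebras $\operatorname{Tot}\mathcal P_k\simeq CH^*(\Lambda_k,\Lambda_k)$. In particular $\operatorname{Tot}\mathcal P_{\mathbb R}\simeq\operatorname{Tot}\mathcal O_M$.*

In §7 we deduce that Irie's $E_2$-algebra is a homotopy invariant of $M$. We also show that, already for hyperbolic $3$-manifolds, it is not determined by the BV algebra.

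The product, the bracket and all their higher homotopies are compared on chains. The circle action is compared only on homology: we do not identify Irie's framed structure with that of [BR].

### Sources of the ideas

The triangular construction in §3 is due to Keller [Ke]. Covering spaces and crossed products were used in string topology in [Ch, ABU]. The spaces $\mathcal L^n$ of §5, and the fact that they compute $H_*(LM)$, are due to Wang [W2]. The functor $\mathcal D$ of §4 is a smooth variant of one of Strickland [St]. Dual triangulations also appear in [Va].

## 2. Conventions and quoted results

Complexes are graded homologically, and Koszul signs are suppressed. Integration over a $q$-dimensional domain is an operator of degree $q$, normalized so that Stokes' and Fubini's theorems obey the Koszul rule. Conventions for shifts and orientations change some maps by signs of the form $\pm(\pm1)^{\deg}$. We write $\doteq$ for equality up to such a sign. Conjugation by such a sign changes $\Delta$ only by a global sign.

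We write $C_*$ for normalized chains and $\mathcal A(-)$ for smooth forms.

### Totalization and operads

For a cosimplicial complex, $\operatorname{Tot}$ is the product total complex. It is exact and preserves levelwise quasi-isomorphisms.

A *cup pairing* is a family of chain maps $V^p\otimes W^q\to R^{p+q}$ such that
$$\delta_i(vw)=(\delta_iv)w\ \ (i\le p),\qquad \delta_i(vw)=v\,\delta_{i-p}w\ \ (i>p),\qquad(\delta_{p+1}v)w=v\,\delta_0w.$$
It induces a chain map $\operatorname{Tot}V\otimes\operatorname{Tot}W\to\operatorname{Tot}R$.

Operads are nonsymmetric dg operads. An associative multiplication $\mu\in\mathcal P(2)$ with unit $\epsilon\in\mathcal P(0)$ makes $\mathcal P$ cosimplicial, with cofaces $\mu\circ_2f$, $f\circ_i\mu$ and $\mu\circ_1f$. Then $\operatorname{Tot}\mathcal P$ is functorially a brace algebra, and so an $E_2$-algebra ([GV], [MS], [Ir, §2.5]). For $\mathcal P=\operatorname{End}_\Lambda$ this is the usual structure on $CH^*(\Lambda,\Lambda)$.

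### Irie's operad

A de Rham chain on a space of loops is a combination of symbols $[V,\varphi,\omega]$. Here $\varphi$ is a smooth family of loops parametrized by an oriented manifold $V$, and $\omega$ is a compactly supported form on $V$. The relations are linearity in $\omega$ and $[V',\varphi p,\omega]=[V,\varphi,p_!\omega]$ for submersions $p:V'\to V$.

Let $\mathscr L_n$ be Irie's space of Moore loops with a base point and $n$ ordered marked points. The complex $\mathcal O(n)=\mathcal O_M(n)$ consists of de Rham chains on $\mathscr L_n$, shifted by $d$, formed from families whose evaluation maps $\varphi_0,\dots,\varphi_n:V\to M$ are submersions. The composition $\circ_i$ takes a fibre product over $M$ and inserts the second loop at the $i$-th marked point of the first. The elements $\mu$ and $\epsilon$ are given by the family of constant loops.

We use three results of [Ir]. For the first, see also [W1, §4].

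**(I1)** There is a zigzag of levelwise quasi-isomorphisms of cosimplicial complexes
$$\mathcal O(n)_{*-d}\to C^{dR}_*(\mathscr L_n)\leftarrow C^{dR}_*(\mathscr L^1_n)\to C^{dR}_*(LM\times\Delta^n)\leftarrow C^{sm}_*(LM\times\Delta^n).$$
Here $\mathscr L_n^1$ consists of the loops of duration one, and the first three arrows are induced by inclusions. The last sends a smooth $q$-simplex $\sigma$ to $\sigma_*u_q$. The chains $u_q\in C_q^{dR}(\Delta^q)$ satisfy $u_0=[\mathrm{pt}]$ and $\partial u_q=\sum(-1)^i(d_i)_*u_{q-1}$.

**(I2)** The resulting isomorphism $\Phi:\mathbb H_*(LM)\to H_*\operatorname{Tot}\mathcal O$ is one of BV algebras.

**(I3)** The formula $(a_1,\dots,a_n)\mapsto\pm(\varphi_0)_!(\omega\wedge\varphi_1^*a_1\wedge\dots\wedge\varphi_n^*a_n)$ defines an operad map $\mathcal O\to\operatorname{End}_{\mathcal A(M)}$ preserving $\mu$ and $\epsilon$.

### The universal cover and the loop group

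Let $N$ be the universal cover of $M$, with $G$ acting on the left. Let $T$ be the simplicial set of an ordered smooth triangulation of $M$, and let $\tilde T$ be its lift to $N$.

Let $\Gamma$ be Kan's loop group of $T$, and let $U\to T$ be a left principal $\Gamma$-bundle with $U$ contractible. We take $\Lambda_k=C_*(\Gamma;k)$. By [Ke], quasi-isomorphic $k$-cofibrant dg algebras have equivalent Hochschild brace algebras, so the choice of model does not matter.

The quotient $\Pi=\Gamma\backslash(U\times U)$ is a groupoid in simplicial sets with objects $T$. We compose arrows from left to right. The map $\Pi\to T\times T$ is a Kan fibration, and the unit $T\to\Pi$ is a weak equivalence. For a vertex $*$, we identify $\Gamma=\Pi(*,*)$ and $U=\Pi(*,-)$. Put
$$U'=\Pi(-,*),\qquad E=U\times_T\tilde T,\qquad E'=\tilde T\times_TU'.$$
The groups $\Gamma$ and $G$ act freely on $E$, and their actions commute. The projection $\pi:E\to\tilde T$ is a principal $\Gamma$-bundle. Fix a vertex $e\in E$. Since $U$ is contractible, the map $G\to E$, $g\mapsto ge$, is a weak equivalence.

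**(EM)** Let $\pi:R\to\tilde T$ be a Kan fibration, with fibre $R_o$ over a vertex $o$. Give $\tilde T^\bullet\times R$ the cofaces that repeat an entry of $(o,y_1,\dots,y_n,\pi r)$. Then
$$C_*(R_o;k)\to\operatorname{Tot}C_*(\tilde T^\bullet\times R;k)$$
is a quasi-isomorphism.

This is the homological Eilenberg–Moore theorem [EM], which needs no finite type hypothesis. To reduce to its usual form, replace the simply connected base $\tilde T$ by a $1$-reduced model, apply the Alexander–Whitney map, and normalize. The product in $\operatorname{Tot}$ is then finite in each degree and gives the cobar construction.

### The maps $J$ and $D$

For a groupoid $\mathcal G$ in simplicial sets, the circle action on the cyclic nerve gives a natural map $|B^{cy}\mathcal G|\to L|B\mathcal G|$. It sends an automorphism, viewed as a $0$-simplex, to its edge loop. For $\mathcal G=\Gamma$ it induces an isomorphism $J:HH_*(\Lambda_k)\to H_*(LM)$ with $J\kappa=\pm\Delta J$ [Go, BF]. There are two conventions for $J$, which differ by reversal of loops. We use the one in which the edge is traversed backwards.

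Let $z\in HH_d(\Lambda_k)$ be the class for which $Jz$ is the fundamental class of the constant loops.

**(PD)** The map $D:HH^*(\Lambda_k)\to HH_{d-*}(\Lambda_k)$, $\phi\mapsto\phi\cap z$, is an isomorphism ([Ma]; see also [BD, §5]).

## 3. A criterion for equivalence

Let $(\mathcal P,\mu,\epsilon)$ be an operad with multiplication and unit, and let $\Lambda$ be a dg algebra. Suppose we are given the following data.

1. An extension of $\mathcal P$ to an operad with two colours $a,x$. Its operations are $\mathcal P(n):(a^n)\to a$ and $\mathcal E^n:(x,a^n)\to x$. We write $\circ_x$ for insertion in the $x$-slot and $\circ_i$ for insertion in the $i$-th $a$-slot.
2. A degree zero cycle $r\in\mathcal E^1$ with $r\circ_xr=r\circ_1\mu$ and $r\circ_1\epsilon=1$.
3. A dg algebra map $\alpha:\Lambda\to\mathcal E^0$ with $\alpha(\lambda)\circ_xr=r\circ_x\alpha(\lambda)$.

Then $\mathcal E^\bullet$ is a cosimplicial $\Lambda$-bimodule, with cofaces $F\circ_xr$, $F\circ_i\mu$ and $r\circ_xF$. Put $\mathcal E=\operatorname{Tot}\mathcal E^\bullet$. By the operad axioms, $\beta(f)=r\circ_1f$ defines a cosimplicial map $\mathcal P\to\mathcal E^\bullet$ whose image commutes with $\Lambda$. Regarding $\beta(f)$ as a Hochschild $0$-cochain, we get chain maps
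$$\operatorname{Tot}\mathcal P\xrightarrow{\ \beta\ }CH^*(\Lambda,\mathcal E)\xleftarrow{\ \alpha\ }CH^*(\Lambda,\Lambda).$$

**Lemma 1.** *If both maps are quasi-isomorphisms, there are morphisms $\mathcal P\leftarrow\mathcal Q\to\operatorname{End}_\Lambda$ of operads with multiplication and unit that are quasi-isomorphisms on $\operatorname{Tot}$. The induced map on homology is $\doteq\alpha^{-1}\beta$.*

*Proof.* Put
$$\mathcal Q(q)=\operatorname{End}_\Lambda(q)\ \oplus\bigoplus_{m+1+n=q}\operatorname{Hom}(\Lambda^{\otimes m},\mathcal E^n)\ \oplus\ \mathcal P(q).$$
Regard the middle summands as operations $(\lambda^m,x,a^n)\to x$, where $\lambda$ is a third colour. Insertion in a $\lambda$-slot is precomposition, and insertion in an $a$-slot is $\circ_i$. Insertion of $F'$ in the $x$-slot of $F$ is
$$(\vec\lambda,\vec\lambda')\mapsto F(\vec\lambda)\circ_xF'(\vec\lambda').$$
Compositions with mismatched colours are zero. This is an operad, whose identity is the sum of the three identities. By (2) and (3), $\mu_\Lambda+\alpha+r+\mu$ is a multiplication with unit $1_\Lambda+\epsilon$. The two projections preserve this structure.

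The middle summands form a subcomplex of $\operatorname{Tot}\mathcal Q$ isomorphic to a shift of $CH^*(\Lambda,\mathcal E)$. The middle component of the differential of $f\in\mathcal P(n)$ is $\pm\beta(f)$. That of $\phi\in\operatorname{End}_\Lambda(m)$ is $\pm\alpha\circ\phi$. Hence the kernels of the projections are shifts of the cones of $\alpha$ and $\beta$, and are acyclic. A cycle $(\phi,F,f)$ exhibits $\alpha(\phi)$ as homologous to $\pm\beta(f)$, which gives the last claim. ∎

## 4. Two constructions

In §§4–5, $k=\mathbb R$ and $\mathcal A=\mathcal A(N)$, with $ga=(g^{-1})^*a$. For a finite subcomplex $K\subset\tilde T$, let $\mathcal A_K$ be the quotient of $\mathcal A$ by the forms vanishing near $K$. Its cohomology is $H^*(K)$.

### Loops act on forms on the universal cover

Given $f=[V,\varphi,\omega]\in\mathcal O(n)$, form $\tilde V=V\times_MN$ using $\varphi_0$. A point of $\tilde V$ determines a lift of its loop to $N$. This lift has marked points $y_0,\dots,y_n$ and ends at $gy_0$ for some $g\in G$. The element $g$ is locally constant, so $\tilde V=\coprod_g\tilde V_g$. With the sign of (I3), define
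$$f_g(a_1,\dots,a_n)=\pm(y_0|_{\tilde V_g})_!\,(\omega\wedge y_1^*a_1\wedge\dots\wedge y_n^*a_n).$$

**Lemma 2.** *The maps $f\mapsto f_g\in\operatorname{Hom}(\mathcal A^{\otimes n},\mathcal A)$ are well-defined chain maps with the following properties.*

*(a) Given $f$ and a finite $K$, the composite of $f_g$ with $\mathcal A\to\mathcal A_K$ vanishes for all but finitely many $g$. It factors through $\mathcal A_{K'}^{\otimes n}$ for some finite $K'$.*

*(b) $h\,f_g(a_1,\dots,a_n)=f_{hgh^{-1}}(ha_1,\dots,ha_n)$.*

*(c) $(f\circ_if')_u=\sum_{hg=u}f_g\circ\big(1^{\otimes i-1}\otimes f'_h\otimes(h^{-1})^{\otimes n-i}\big)$.*

*(d) For $\mu$, the identity and $\epsilon$, only the component $g=1$ is nonzero. It is the wedge product, the identity and $1$, respectively.*

*Proof.* The map $y_0$ is proper on the support of the lifted form $\omega$. This makes the fibre integral meaningful and proves (a). The projection formula shows that the relations among de Rham chains are respected, and Stokes' theorem gives the chain map property. Part (b) holds because $G$ preserves orientations and $h\tilde V_g=\tilde V_{hgh^{-1}}$. Part (d) is immediate.

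For (c), the covering space associated with $f\circ_if'$ is the fibre product of $y_i:\tilde V\to N$ and $y'_0:\tilde V'\to N$. On the piece $\tilde V_g\times_N\tilde V'_h$, the lifted loop has marked points
$$y_0,\dots,y_{i-1},\ y'_1,\dots,y'_m,\ hy_{i+1},\dots,hy_n$$
and ends at $hgy_0$. Integrate first along the fibres of $y_0'$. Base change and the projection formula give (c). Orientations and degrees are the same as on $M$, so the signs are those of (I3). ∎

### Simplicial currents

We need a chain functor that has cross products and on which forms act strictly.

For a simplicial set $S$, let $\mathcal A(S)$ be the algebra of compatible families $\psi=(\psi_\sigma)$ of smooth forms on its simplices. We use the standard fact that such a family on a simplicial subset extends to $S$. Let $\mathcal D(S)\subset\operatorname{Hom}(\mathcal A(S),\mathbb R)$ be spanned by the functionals
$$\langle\sigma,\omega\rangle:\psi\mapsto\int_{\Delta^q}\omega\wedge\psi_\sigma\qquad(\sigma\in S_q,\ \omega\in\mathcal A(\Delta^q)).$$
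This is a subcomplex by Stokes' theorem. It is functorial in $S$ and is an $\mathcal A(S)$-module. In particular, a map $S\to\tilde T$ makes it an $\mathcal A$-module.

**Lemma 3.**

*(a) As a graded space, $\mathcal D(S)=\bigoplus_\sigma\mathcal A(\Delta^{\dim\sigma})$, summed over nondegenerate simplices, with each summand shifted up by $\dim\sigma$.*

*(b) The inclusion $C_*(S)\to\mathcal D(S)$, $\sigma\mapsto\langle\sigma,1\rangle$, has a deformation retraction that is natural for injective simplicial maps.*

*(c) There is a natural, associative, symmetric cross product $\mathcal D(S)\otimes\mathcal D(S')\to\mathcal D(S\times S')$. It is $\mathcal A(S)\otimes\mathcal A(S')$-linear and extends the shuffle map. In particular it is a quasi-isomorphism.*

*Proof.* (a) Parametrize $\Delta^{q+1}$ by $\Delta^q\times[0,1]$, splitting the barycentric coordinate $t_i$ as $(vt_i,(1-v)t_i)$. Integration in $v$ gives a relation $\langle s_i\sigma,\omega\rangle=\langle\sigma,\omega'\rangle$ with $\omega'$ smooth. So the nondegenerate summands span.

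Given a nontrivial combination of them, choose a simplex $\sigma$ of maximal dimension occurring in it. Test against forms supported in the interior of $\sigma$, extended by zero over the rest of that skeleton and then extended to $S$. This shows that the combination is nonzero.

(b) The differential is the de Rham differential on each summand plus face terms that lower $\dim\sigma$. Fix a contraction of each $\mathcal A(\Delta^q)$ onto the constants, and apply the homological perturbation lemma. Its series are finite on each summand. The face terms preserve $C_*(S)$, so the inclusion is unchanged. The formulas commute with injective simplicial maps.

(c) Send $\langle\sigma,\omega\rangle\otimes\langle\sigma',\omega'\rangle$ to
$$\psi\mapsto\int_{\Delta^q\times\Delta^{q'}}(\omega\times\omega')\wedge(\sigma\times\sigma')^*\psi.$$
The shuffle triangulation expresses this as an element of $\mathcal D(S\times S')$. By (a), all relations among the generators follow from linearity and the degeneracy relations, and Fubini's theorem shows that these are respected. Stokes' theorem shows that we obtain a chain map. The remaining algebraic properties follow from the formula. ∎

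Let $\mathcal D^n(S)$ be the complex of maps $\mathcal A^{\otimes n}\to\mathcal D(S)$ that factor through a map $\mathcal A_K^{\otimes n}\to\mathcal D(S_0)$, for some finite $K\subset\tilde T$ and finite $S_0\subset S$. Define a chain map
$$I:C_*(\tilde T^n\times S)\to\mathcal D^n(S),\qquad I(\tau_1,\dots,\tau_n,\sigma)(\vec a)=\langle\sigma,\tau_1^*a_1\wedge\dots\wedge\tau_n^*a_n\rangle.$$

**Lemma 4.** *The map $I$ is a quasi-isomorphism. If $G$ acts freely on $S$, it remains one after taking coinvariants for the diagonal action.*

*Proof.* Fix finite $K$ and $S_0$, and precompose with the shuffle map. We obtain the map
$$C_*(K)^{\otimes n}\otimes C_*(S_0)\to\operatorname{Hom}(\mathcal A_K^{\otimes n},\mathcal D(S_0))$$
given by integration. It is a quasi-isomorphism by de Rham's theorem, Lemma 3(b) and the finite dimensionality of $H_*(K)$. Now pass to the filtered colimit.

If $G$ acts freely on $S$, then by Lemma 3(a) both sides are nonnegatively graded complexes of free $\mathbb R[G]$-modules. So $I$ is an equivariant homotopy equivalence. ∎

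## 5. Proof of Theorem A

We construct the data of §3 for $\mathcal P=\mathcal O$ and show that $\alpha$ is a quasi-isomorphism. We then compute $\beta$ on homology by capping with $z$.

### Step 1. The two-coloured operad

Let $X=\mathcal D(E)$. It is a right $\mathcal A$-module through $\pi$, and a left $\Lambda$-module through the cross product. These actions commute.

Let $\mathcal E^n$ consist of the $G$-equivariant maps $F:X\otimes\mathcal A^{\otimes n}\to X$ satisfying the following support condition. For each finite $S_0\subset E$ there are finite $S_1\subset E$ and $K\subset\tilde T$ such that $F$ induces a map
$$\mathcal D(S_0)\otimes\mathcal A_K^{\otimes n}\to\mathcal D(S_1).$$
Let $\circ_x$ be substitution. For $f\in\mathcal O(m)$ put
$$(F\circ_if)(x,\vec a,\vec b,\vec c)=\sum_{h\in G}h\,F\big(x,\vec a,f_h(\vec b),h^{-1}\vec c\big).$$
By Lemma 2(a), the sum is finite on each $\mathcal D(S_0)$ and satisfies the support condition. By Lemma 2(b) it is equivariant.

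We check the operad axioms. The identity axioms follow from Lemma 2(d), and nested insertion of two elements of $\mathcal O$ is Lemma 2(c). For disjoint insertions of $f$ and $f'$, with $f$ on the left, the two orders give
$$\sum_{h,h'}hh'\,F\big(x,\vec a,f_h(\vec b),h^{-1}\vec c,f'_{h'}(h^{-1}\vec b'),h'^{-1}h^{-1}\vec c\,'\big)$$
and
$$\sum_{h,u}uh\,F\big(x,\vec a,f_h(\vec b),h^{-1}\vec c,h^{-1}f'_u(\vec b'),h^{-1}u^{-1}\vec c\,'\big).$$
These agree by Lemma 2(b), on setting $u=hh'h^{-1}$. The identity $F\circ_x(F'\circ_if)=(F\circ_xF')\circ_if$ follows from $F(hx,\vec a)=hF(x,h^{-1}\vec a)$. The remaining axioms involving $\circ_x$ are immediate from the definitions.

Set $r(x,a)=xa$ and $\alpha(\lambda)(x)=\lambda x$. These satisfy conditions (2) and (3) of §3, and
$$\beta(f)(x,\vec b)=\sum_hh\big(x\,f_h(\vec b)\big).\tag{1}$$

### Step 2. The map $\alpha$ is a quasi-isomorphism

The map $\mathbb R[G]\to C_*(E)$, $g\mapsto ge$, is a quasi-isomorphism of nonnegatively graded free $G$-complexes. Hence it is an equivariant homotopy equivalence.

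Combining this with Lemma 3(b), we get an equivariant homotopy equivalence $\mathbb R[G]\to X$. Its inverse and homotopies carry elements supported on a given finite simplicial subset into another finite simplicial subset. Precomposition with them therefore preserves the support condition. It follows that evaluation at $e$ is a homotopy equivalence $\mathcal E^n\to\mathcal D^n(E)$.

Evaluation is cosimplicial, where the zeroth coface of $\mathcal D^\bullet(E)$ evaluates the first form at $o=\pi(e)$. The composite $\Lambda\to\mathcal E\to\operatorname{Tot}\mathcal D^\bullet(E)$ equals
$$\Lambda\cong C_*(E_o)\to\operatorname{Tot}C_*(\tilde T^\bullet\times E)\xrightarrow{\ I\ }\operatorname{Tot}\mathcal D^\bullet(E).$$
This is a quasi-isomorphism by (EM) and Lemma 4. So $\Lambda\to\mathcal E$ is a quasi-isomorphism of bimodules, and it induces a quasi-isomorphism $\alpha$ on Hochschild cochains.

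### Step 3. Models for loop spaces

For a simplicial set $S$ over $T\times T$, let $\hat S$ be its pullback to $\tilde T\times\tilde T$, with projections $s,t:\hat S\to\tilde T$. The group $G\times G$ acts on $\hat S$. Using the diagonal action, put
$$L^n(S)=(\tilde T^n\times\hat S)/G,\qquad Z^n(S)=\mathcal D^n(\hat S)_G,\qquad Z(S)=\operatorname{Tot}Z^\bullet(S).$$
The cofaces of $L^\bullet(S)$ repeat an entry of $(s,y_1,\dots,y_n,t)$. Those of $Z^\bullet(S)$ let the first form act through $s$, multiply adjacent forms, or let the last form act through $t$. By Lemma 4, $I:C_*(L^\bullet(S))\to Z^\bullet(S)$ is a levelwise quasi-isomorphism of cosimplicial complexes.

Let $S_{\rm diag}=\{s=t\}/G$ be the restriction of $S$ to the diagonal. Its inclusion in $L^0(S)$ gives a chain map $\eta_S:C_*(S_{\rm diag})\to Z(S)$.

**Lemma 5.** *If $S\to T\times T$ is a Kan fibration, then $\eta_S$ is a quasi-isomorphism.*

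*Proof.* It suffices to treat $C_*(S_{\rm diag})\to\operatorname{Tot}C_*(L^\bullet(S))$. All the simplicial sets involved map compatibly to $T$ through $s$. Over a vertex, the claim is (EM). The preimage of a closed simplex is weakly equivalent to the fibre over one of its vertices, because pullback along a Kan fibration preserves weak equivalences. So the claim holds over each simplex. Since $T$ is finite and $\operatorname{Tot}$ is exact, Mayer–Vietoris induction finishes the proof. ∎

Let $L(S)$ be the space of pairs $(\xi,\ell)$, where $\xi\in|S|$ and $\ell$ is a path in $M$ from the first image of $\xi$ to the second. Lifting $\ell$ to $N$ and evaluating gives a cosimplicial map $L(S)\times\Delta^\bullet\to|L^\bullet(S)|$. Hence we get a natural map
$$\mathrm{ev}_S:H_*L(S)\to H_*Z(S),$$
which restricts to $\eta_S$ on constant paths.

Regard $T$ as lying over $T\times T$ diagonally. Then
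$$L(T)=LM,\qquad|L^n(T)|=\mathcal L^n:=(N^{n+1}\times G)/G,$$
where $G$ acts on itself by conjugation. The weak equivalence $T\to\Pi$ identifies $H_*Z(T)$ with $H_*Z(\Pi)$. The weak equivalences $|\Pi_{\rm diag}|\to L(\Pi)\leftarrow LM$ give an isomorphism $j:H_*(\Pi_{\rm diag})\to H_*(LM)$. Writing $\mathrm{ev}=\mathrm{ev}_T$, naturality gives
$$\mathrm{ev}\circ j=\eta_\Pi.\tag{2}$$
By Lemma 5, $\mathrm{ev}$ is an isomorphism.

Next let $W=(U'\times U)_{\rm diag}$. It consists of the pairs of arrows $p\xrightarrow{v'}*\xrightarrow{v}p$. The map $(v',v)\mapsto vv'$ is a $\Gamma$-biequivariant weak equivalence $W\cong U\times\Gamma\to\Gamma$. The map $(v',v)\mapsto v'v\in\Pi_{\rm diag}$ coequalizes the two $\Gamma$-actions. Together they give
$$w:HH_*(\Lambda)\cong HH_*(\Lambda,C_*W)\to H_*(\Pi_{\rm diag}).$$

**Lemma 6.** $j\circ w=J$.

*Proof.* The identification $|B\Gamma|\simeq M$ is given by the equivalences $|B\Gamma|\to|B\Pi|\leftarrow M$. So $J$ can be computed using $|B^{cy}\Pi|\to L|B\Pi|$.

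Map $L(\Pi)$ to $L|B\Pi|$ by following $\ell$ and then returning along the edge of $\xi$. Up to reparametrization, this restricts to the inclusion on $LM$. On $\Pi_{\rm diag}=B_0^{cy}\Pi$ it restricts to the map $|B^{cy}\Pi|\to L|B\Pi|$. Hence the latter map induces $j$ on $\Pi_{\rm diag}$.

An $m$-simplex of the cyclic bar construction $B^{cy}(\Gamma,W)$ is a cycle of arrows $p\to*\to\dots\to*\to p$. This is an $(m+1)$-simplex of $B^{cy}\Pi$. Its face opposite $p$ is its image in $B^{cy}\Gamma$, and its vertex $p$ is its image in $\Pi_{\rm diag}$. Straight lines to that vertex give a homotopy between the two resulting maps to $|B^{cy}\Pi|$. This proves the lemma. ∎

### Step 4. The action of $\mathcal O$ on the fundamental class

For $\xi\in Z^n(S)$ and $f\in\mathcal O(m)$, put
$$(\xi\cdot f)(\vec a,\vec b)=\sum_h(1,h)\big(\xi(\vec a)\;t^*f_h(\vec b)\big).\tag{3}$$
The sum is finite by Lemma 2(a), and it is well defined on coinvariants by Lemma 2(b). Lemma 2(c,d) gives
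$$(\mu\circ_2f)_h(a,\vec b)=a\,f_h(\vec b),\qquad(\mu\circ_1f)_h(\vec b,a)=f_h(\vec b)\,(h^{-1}a),$$
and shows that $(f\circ_i\mu)_h$ multiplies adjacent inputs. These identities show that (3) is a cup pairing. It is natural in $S$.

Write $[M]\in Z^0(T)$ for the image under $\eta_T$ of the fundamental cycle.

**Lemma 7.** *For $f\in H_*\operatorname{Tot}\mathcal O$ we have $[M]\cdot f\doteq\mathrm{ev}(\Phi^{-1}f)$.*

*Proof.* We compare both sides in a common target. Let $\mathcal K^n=\mathcal D^{n+1}(G)_G$, where $G$ is discrete and acts on itself by conjugation. An element is represented by an $\mathbb R[G]$-valued compactly supported functional of $(a_0,\dots,a_n)$. Its cofaces are induced by the maps that repeat an entry of $(y_0,\dots,y_n,gy_0)$. Since $\hat T=\tilde T\times G$, evaluating currents on $a_0$ gives a cosimplicial map
$$c_Z:Z^\bullet(T)\to\mathcal K^\bullet.$$

*The map $c_Z$ is a levelwise quasi-isomorphism.* Choose $\chi\in C^\infty_c(N)$ with $\sum_gg\chi=1$, and let it act on functionals through $a_0$. Then $\xi\mapsto\sum_gg\otimes\chi g^{-1}\xi$ is an equivariant section of the action map
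$$\mathbb R[G]\otimes\mathcal D^{n+1}(G)\to\mathcal D^{n+1}(G).$$
So $\mathcal D^{n+1}(G)$ is degreewise projective. The quasi-isomorphism $I:C_*(\tilde T^{n+1}\times G)\to\mathcal D^{n+1}(G)$ therefore remains one on coinvariants. There it is the composite $C_*(L^n(T))\to Z^n(T)\to\mathcal K^n$, which proves the claim.

This composite extends to smooth singular chains on $\mathcal L^n$ by integration. Hence $c_Z\circ\mathrm{ev}$ is induced by
$$C^{sm}_*(LM\times\Delta^\bullet)\to C_*^{sm}(\mathcal L^\bullet)\xrightarrow{\ \int\ }\mathcal K^\bullet.\tag{4}$$

*Extension to de Rham chains.* For a de Rham chain in any of the complexes of (I1), put
$$c[V,\varphi,\omega](a_0,\dots,a_n)=\sum_gg\int_{\tilde V_g}\chi(y_0)\,\omega\wedge y_0^*a_0\wedge\dots\wedge y_n^*a_n.$$
Suppose $\chi$ is replaced by a compactly supported bounded Borel form $\zeta$. The resulting class in the coinvariants depends only on $\sum_hh\zeta$. Indeed, write $\zeta=\sum_h\zeta\cdot h\chi$ and translate the $h$-th term by $h^{-1}$.

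In particular, the term containing $d\chi$ in Stokes' formula vanishes, so $c$ is a chain map. It is cosimplicial, and it commutes with the first three arrows of (I1).

Its composite with the last arrow of (I1) is (4). To see this, it suffices to check that $u_q$ acts on $q$-forms on $\Delta^q$ by integration. This is clear for $q=0$. For $q>0$ every $q$-form is exact, so it follows by induction from the formula for $\partial u_q$ and Stokes' theorem.

We conclude that $c(f)\doteq c_Z\,\mathrm{ev}(\Phi^{-1}f)$ on homology.

Finally, replace $\chi$ by the indicator function of a fundamental domain made of lifted open simplices. For $f\in\mathcal O(n)$, integrating first along the fibres of $y_0$ gives $c(f)\doteq c_Z([M]\cdot f)$. Since $c_Z$ is a quasi-isomorphism, the lemma follows. ∎

### Step 5. The map $\beta$ is a quasi-isomorphism

Define $Y^n$ in the same way as $Z^n(U'\times U)$, but with $\mathcal D(E')\otimes\mathcal D(E)$ in place of $\mathcal D(E'\times E)$. Put $Y=\operatorname{Tot}Y^\bullet$. It is a $\Lambda$-bimodule through the left action on $E$ and the right action on $E'$.

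By Lemma 3(c) and the argument of Lemma 4, the cross product $Y^n\to Z^n(U'\times U)$ is a quasi-isomorphism. Together with Lemma 5, this gives bimodule quasi-isomorphisms
$$\Lambda\leftarrow C_*W\xrightarrow{\ \eta\ }Z(U'\times U)\leftarrow Y.$$
Let $\theta:HH_*(\Lambda)\to HH_*(\Lambda,Y)$ be the resulting isomorphism.

Composition of arrows $U'\times U\to\Pi$ induces a map $Y\to Z(\Pi)$ that kills commutators with $\Lambda$. So it induces $\operatorname{tr}:HH_*(\Lambda,Y)\to H_*Z(\Pi)$. By naturality of $\eta$, equation (2) and Lemma 6,
$$\operatorname{tr}\circ\,\theta=\eta_\Pi\circ w=\mathrm{ev}\circ J.\tag{5}$$

An element $F\in\mathcal E^q$ acts on $y\in Y^p$ through the factor $\mathcal D(E)$:
$$(Fy)(\vec a,\vec b)=(1\otimes F)\big(y(\vec a),\vec b\big).$$
This is well defined by the equivariance and the support condition of $F$. It is a cup pairing in the order $(y,F)$. It therefore gives a bimodule map $\mathcal E\otimes_\Lambda Y\to Y$ extending the left action of $\Lambda$. Hence we have a Hochschild cap product
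$$HH^*(\Lambda,\mathcal E)\otimes HH_*(\Lambda,Y)\to HH_*(\Lambda,Y).$$
Define
$$\Theta:HH^*(\Lambda,\mathcal E)\to H_{d-*}(LM),\qquad\Theta(\phi)=J\theta^{-1}(\phi\cap\theta z).$$

Cap product with $HH^*(\Lambda)$ is natural in the bimodule, so $\Theta\alpha=JD$. By (PD) and Step 2, $\Theta$ is an isomorphism.

Now let $f\in\operatorname{Tot}\mathcal O$ be a cycle. Since $\beta(f)$ is a Hochschild $0$-cochain, capping with it simply applies it to the coefficients $Y$. By (1), this action becomes (3) under the map $Y\to Z(\Pi)$. Using (5) twice and then Lemma 7, we obtain
$$\mathrm{ev}\,\Theta\beta(f)=\operatorname{tr}\big(\beta(f)\cap\theta z\big)\doteq\operatorname{tr}(\theta z)\cdot f=\mathrm{ev}(Jz)\cdot f=[M]\cdot f\doteq\mathrm{ev}(\Phi^{-1}f).$$
Since $\mathrm{ev}$ is an isomorphism, $\Theta\beta\doteq\Phi^{-1}$. So $\beta$ is a quasi-isomorphism, and
$$\alpha^{-1}\beta\,\Phi\doteq(\Theta\alpha)^{-1}=(JD)^{-1}.$$

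Lemma 1 now gives the zigzag of Theorem A and identifies the induced map. The BV statement follows from (I2) and $J\kappa=\pm\Delta J$. If $M$ is aspherical, then $\Lambda\to H_0\Lambda=\mathbb R[G]$ is a quasi-isomorphism, and Keller's invariance theorem gives the last assertion. ∎

## 6. Arbitrary coefficients: proof of Theorem B

Let $k$ be a commutative ring. Put $C=C_*(\tilde T;k)$ and $\Lambda=\Lambda_k$.

Make $\mathcal C=C\otimes k[G]$ a $G$-bimodule by $u(c\otimes g)v=uc\otimes ugv$. Then $\mathcal C^{\otimes_Gn}=C^{\otimes n}\otimes k[G]$. Define
$$\mathcal P_k(n)=\operatorname{Hom}_{G\text{-}G}(\mathcal C,\mathcal C^{\otimes_Gn}),\qquad f\circ_if'=(1^{\otimes i-1}\otimes f'\otimes1^{\otimes n-i})\circ f.$$
The Alexander–Whitney coproduct is a multiplication in this operad, and the augmentation is its unit.

Geometrically, $\mathcal P_k(n)=\operatorname{Hom}_G(C,C^{\otimes n}\otimes k[G]^{\rm ad})$ is the cellular chain complex of $\mathcal L^n$, shifted by $d$. The base point ranges over dual cells and the marked points range over simplices. The cell $\sigma^\vee\times\tau_1\times\dots\times\tau_n\times\{g\}$ corresponds to the equivariant map that sends $\sigma$ to $\tau_1\otimes\dots\otimes\tau_n\otimes g$ and kills the other orbits. The composition $\circ_i$ takes the intersection number of $\tau_i$ with the dual cell of the second factor, and splices the two loops.

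**The data of §3.** Put $X=C_*(E;k)$ and
$$\mathcal E^n=\operatorname{Hom}_G(X,\mathcal C^{\otimes_Gn}\otimes_GX)=\operatorname{Hom}_G(X,C^{\otimes n}\otimes X).$$
Set $F\circ_xF'=(1\otimes F)\circ F'$. Let $F\circ_if$ apply $f$ to the $i$-th factor $\mathcal C$ of the output of $F$. The operad axioms follow from the interchange law for $\otimes_G$.

Let $r=(\pi\otimes1)\circ AW$ and $\alpha(\lambda)(x)=\lambda x$. Condition (2) is coassociativity and counitality. Condition (3) holds because the shuffle map is a coalgebra map and $\pi$ is $\Gamma$-invariant.

**The map $\alpha$.** As in Step 2, evaluation at $e$ is a levelwise homotopy equivalence $\mathcal E^\bullet\to C^{\otimes\bullet}\otimes X$ of cosimplicial complexes. So is the Alexander–Whitney map $C_*(\tilde T^\bullet\times E)\to C^{\otimes\bullet}\otimes X$. By (EM), $\Lambda\to\mathcal E$ is a quasi-isomorphism. Since $\Lambda$ is nonnegatively graded and degreewise free, $CH^*(\Lambda,-)$ preserves quasi-isomorphisms. So $\alpha$ is one.

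**The map $\beta$.** Fix $n$ and put $V=\mathcal C^{\otimes_Gn}$. It suffices to show that
$$\operatorname{Hom}_{G\text{-}G}(\mathcal C,V)\to CH^*\big(\Lambda,\operatorname{Hom}_G(X,V\otimes_GX)\big)\tag{6}$$
is a quasi-isomorphism.

The augmentation $\nu:X\to k[\pi_0E]=k[G]$ is a $G$-equivariant homotopy equivalence. It is $\Lambda$-linear, where $\pi_0\Gamma\cong G$ acts on $\pi_0E$ by right translations. Composing with $1\otimes\nu$ therefore replaces the target of (6) by the quasi-isomorphic complex
$$CH^*(\Lambda,\operatorname{Hom}_G(X,V))=\operatorname{Hom}_{G\text{-}G}\big(B(H_0\Lambda,\Lambda,X),V\big),$$
where $B$ is the two-sided bar construction. The map (6) becomes precomposition with the map
$$b:B(H_0\Lambda,\Lambda,X)\to\mathcal C$$
induced by $E\to\tilde T\times\pi_0E$.

Let $\Gamma_0$ be the identity component of $\Gamma$. Then $\Gamma_0\backslash E$ is a covering of the simply connected complex $\tilde T$, so it equals $\tilde T\times\pi_0E$. Since $\Gamma$ acts freely on $E$, the homotopy quotient $\pi_0\Gamma\times^h_\Gamma E$ is equivalent to $\Gamma_0\backslash E$. By the Eilenberg–Zilber theorem, $b$ is a quasi-isomorphism.

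Its source and target are nonnegatively graded complexes of free $k[G\times G]$-modules. So $b$ is a homotopy equivalence of bimodules, and (6) is a quasi-isomorphism.

Lemma 1 gives $\operatorname{Tot}\mathcal P_k\simeq CH^*(\Lambda,\Lambda)$. The comparison with $\mathcal O_M$ follows from Theorem A. ∎

## 7. Consequences

**Corollary 8.** *Homotopy equivalent closed connected oriented manifolds have equivalent brace algebras $\operatorname{Tot}\mathcal O_M$. In particular, Irie's $A_\infty$- and $L_\infty$-structures on loop homology are homotopy invariants up to isomorphism, for any fundamental group.*

*Proof.* The loop groups are weakly equivalent. Apply Theorem A and [Ke]. ∎

**Corollary 9.** *If $M$ is aspherical, the chain-level loop bracket controls the associative deformations of $\mathbb R[G]$. That is, over a local Artinian $\mathbb R$-algebra with residue field $\mathbb R$, gauge classes of Maurer–Cartan elements correspond bijectively to equivalence classes of flat deformations of $\mathbb R[G]$.*

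*Proof.* The Hochschild dg Lie algebra controls these deformations, and quasi-isomorphic dg Lie algebras have isomorphic deformation functors. ∎

The last result shows that Theorem A carries more information than the homology statement, even for the manifolds of [Va]. The idea of detecting chain-level information by Massey products is from [Ir].

**Proposition 10.** *There are closed oriented hyperbolic $3$-manifolds $M_0,M_1$ whose real string topology BV algebras are isomorphic, but whose dg algebras $\operatorname{Tot}\mathcal O_{M_i}$ are not quasi-isomorphic.*

*Proof.* Let $M$ be a closed oriented hyperbolic $3$-manifold with $b_1=2$. Centralizers of nontrivial elements of $G$ are infinite cyclic. So, in cohomological grading, the loop homology is
$$H^*(M)\oplus\bigoplus_{[g]\ne1}(\mathbb R\,p_g\oplus\mathbb R\,\Delta p_g).$$
Here $p_g$ is the class of a point in the component $[g]$ and has degree $3$, while $\Delta p_g$ has degree $2$. The operator $\Delta$ vanishes on $H^*(M)$. Apart from multiplication by the unit, the only products outside $H^*(M)$ allowed by degree are
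$$a\cdot\Delta p_g=\pm\langle a,g\rangle\,p_g\qquad(a\in H^1(M)).$$

Since $b_1=2$, the alternating triple cup product is zero. Thus $H^1\cdot H^1=0$ by Poincaré duality, and any linear isomorphism between the groups $H^1$ of two such manifolds extends to their cohomology rings. Each element of $H_1(M;\mathbb Z)/\text{torsion}\cong\mathbb Z^2$ is represented by countably infinitely many conjugacy classes [AS]. It follows that all such $M$ have isomorphic BV algebras.

Every closed oriented $3$-manifold is homology cobordant to a hyperbolic one [My]. Choose $M_0$ homology cobordant to $\#^2(S^1\times S^2)$, and $M_1$ homology cobordant to the Heisenberg nilmanifold. A homology cobordism gives quasi-isomorphic cochain algebras. So all triple Massey products of degree one classes vanish for $M_0$, and some do not vanish for $M_1$. They have no indeterminacy, because $H^1\cdot H^1=0$.

The dg algebra inclusion $C^*(G;\mathbb R)\to CH^*(\mathbb R[G],\mathbb R[G])$ is the summand of the trivial conjugacy class. It is injective on cohomology, and it is bijective in degree one by the computation above. So these Massey products distinguish the two Hochschild cochain algebras. Theorem A finishes the proof. ∎

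## References

- [ABU] A. Ángel, E. Backelin, B. Uribe, *Hochschild cohomology and string topology of global quotient orbifolds*, arXiv:1004.4427.
- [AS] T. Adachi, T. Sunada, *Homology of closed geodesics in a negatively curved manifold*, J. Differential Geom. 26 (1987).
- [BD] C. Brav, T. Dyckerhoff, *Relative Calabi–Yau structures*, Compositio Math. 155 (2019).
- [BF] D. Burghelea, Z. Fiedorowicz, *Cyclic homology and algebraic K-theory of spaces II*, Topology 25 (1986).
- [BR] C. Brav, N. Rozenblyum, *The cyclic Deligne conjecture and Calabi–Yau structures*, arXiv:2305.10323.
- [Ch] X. Chen, *An algebraic chain model of string topology*, arXiv:0708.1197.
- [EM] S. Eilenberg, J. C. Moore, *Homology and fibrations I*, Comment. Math. Helv. 40 (1966).
- [Go] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985).
- [GV] M. Gerstenhaber, A. Voronov, *Homotopy G-algebras and moduli space operad*, IMRN (1995).
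- [Ir] K. Irie, *A chain level Batalin–Vilkovisky structure in string topology via de Rham chains*, IMRN (2018); arXiv:1404.0153.
- [Ke] B. Keller, *Derived invariance of higher structures on the Hochschild complex*, preprint (2003).
- [Li] S. Li, *The topology of Lagrangian submanifolds via open-closed string topology*, arXiv:2604.08481.
- [Ma] E. Malm, *String topology and the based loop space*, arXiv:1103.6198.
- [MS] J. McClure, J. Smith, *A solution of Deligne's Hochschild cohomology conjecture*, Contemp. Math. 293 (2002).
- [My] R. Myers, *Homology cobordisms, link concordances, and hyperbolic 3-manifolds*, Pacific J. Math. 109 (1983).
- [RT] M. Rivera, A. Takeda, *String topology via the coHochschild complex and local intersections*, arXiv:2508.15684.
- [St] N. Strickland, *Chains on suspension spectra*, Algebr. Geom. Topol. 9 (2009).
- [Va] D. Vaintrob, *The string topology BV algebra, Hochschild cohomology and the Goldman bracket on surfaces*, arXiv:math/0702859.
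- [W1] Y. Wang, *A cocyclic construction of $S^1$-equivariant homology and application to string topology*, arXiv:2203.04465.
- [W2] Y. Wang, PhD thesis, Stony Brook University. The model is recalled in arXiv:2308.05086, §3.1.
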